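\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Nearly sharp bounds for $m$-coloured complete infinite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a colouring $\Delta$ of $\N^{(2)}$ with exactly $m$ colours, let $\F_\Delta$ be the set of integers $\gamma$ such that some infinite complete subgraph receives exactly $\gamma$ colours, and let $\psi(m)$ be the least possible size of $\F_\Delta$. We determine $\psi(m)$ for every $m$ up to logarithmic factors: if $\ell-1$ is the distance from $m-1$ to the nearest triangular number, then $c\sqrt{m\ell}\le\psi(m)\le C\sqrt{m\ell}\log^2(2\ell)$. The lower bound proves a conjecture of Gir\~ao, and the upper bound answers Narayanan's question of whether $\psi(m)=o(m)$. We also show that $\psi(m)\ge\frac32\sqrt{2m}$ for all large $m$ not of the form $\binom n2+1$ or $\binom n2+2$. The constant $\frac32$ is best possible.
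\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem~\cite{Ramsey} provides, in any finite colouring of the edges of an infinite complete graph, an infinite complete subgraph with just one colour. At the other extreme, the whole graph receives every colour. This paper is about how many of the intermediate numbers of colours must occur.

An \emph{$m$-colouring} is a surjection $\Delta\colon\N^{(2)}\twoheadrightarrow[m]$. We write
\[
\F_\Delta=\{|\Delta(Y^{(2)})|: Y\subseteq\N\text{ is infinite}\}.
\]
Erickson~\cite{Erickson} observed that $\{1,2,m\}\subseteq\F_\Delta$ when $m\ge2$, and conjectured that any other given value is avoided by some $m$-colouring. By work of Stacey and Weidl~\cite{SW} and of Ran{\dj}elovi\'c~\cite{Ran}, this holds with at most finitely many exceptions. Narayanan~\cite{Nar} asked instead about the size of $\F_\Delta$, and introduced the function
\[
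\psi(m)=\min_{\Delta\colon\N^{(2)}\twoheadrightarrow[m]}|\F_\Delta|.
\]
He proved that $\psi(m)\ge n$ whenever $m\ge\binom n2+1$; see Kittipassorn and Narayanan~\cite{KN} for a refinement. A rainbow $K_n$ on a monochromatic background shows that $\psi(\binom n2+1)=n$, and similarly $\psi(\binom n2+2)=n+1$. Confirming a conjecture from~\cite{Nar}, Gir\~ao~\cite{Girao} showed that all other values of $m$ behave differently.

\begin{theorem}[Gir\~ao]\label{thm:girao}
For some absolute constant $\alpha>0$, every $m\notin\{\binom n2+1,\binom n2+2:n\ge2\}$ satisfies $\psi(m)\ge(1+\alpha)\sqrt{2m}$.
\end{theorem}

His proof gives an $\alpha$ of at most $1/100$, and he gave a colouring which shows that $\alpha$ cannot exceed $1/2$. To our knowledge, no better lower bound was known for general $m$. Put
\[
\ell(m)=1+\min_{n\ge1}\left|m-1-\binom n2\right|,
\]
so that $1\le\ell(m)=O(\sqrt m)$. The following conjecture is stated in~\cite{Girao}.

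\begin{conjecture}[Gir\~ao]\label{conj:girao}
The ratio $\psi(m)/\sqrt m$ tends to infinity as $\ell(m)\to\infty$.
\end{conjecture}

The known upper bounds were much larger. Narayanan~\cite{Nar} showed that $\psi(m)=O(m/(\log\log m)^{0.08})$ on a set of density one, and asked whether $\psi(m)=o(m)$ in general. Our main result proves Conjecture~\ref{conj:girao}, answers this question, and determines $\psi$ everywhere up to logarithmic factors.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every $m\ge2$ and $\ell=\ell(m)$,
\[
c\sqrt{m\ell}\le\psi(m)\le C\sqrt{m\ell}\,\log^2(2\ell).
\]
The logarithmic factor may be omitted whenever $\ell-1$ is a triangular number. Moreover, $\psi(m)\le Cm^{3/4}\log m$ for every $m\ge2$.
\end{theorem}

In particular, $\psi(m)=m^{3/4+o(1)}$ for almost all $m$, and the lower bound has the correct dependence on both $m$ and $\ell$. Our method also identifies the best constant in Theorem~\ref{thm:girao} for large $m$.

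\begin{theorem}\label{thm:sharp}
Every sufficiently large $m\notin\{\binom n2+1,\binom n2+2:n\ge2\}$ satisfies $\psi(m)\ge\frac32\sqrt{2m}$. Furthermore, $\psi(\binom n2+3)=\lceil 3n/2\rceil$ for all sufficiently large $n$.
\end{theorem}

\section{Notation, structure of the paper and an outline of the proof}

We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$. A set of numbers is \emph{$s$-separated} if any two of its elements differ by at least $s$. A \emph{transversal} of a family of disjoint sets consists of one element from each. Logarithms are natural and implied constants are absolute.

Section~\ref{sec:frame} passes to a finite problem and collects three tools. The lower bounds are proved in Section~\ref{sec:lower}, in two steps. First we show that a colouring with $|\F_\Delta|=o(m^{3/4})$ contains a rainbow clique of order $\Omega(\sqrt m)$. Here we use that a set of integers with $s$ distinct differences has at least $\sqrt s$ elements. To produce differences, we fix a vertex and prescribe how many colours it adds to each member of a long chain of sets. The main difficulty is that deleting one vertex from a set can greatly increase the number of colours that another vertex adds to it.

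In the second step we have a rainbow clique of order $N$. Each way of departing from a rainbow clique then places a long translated stretch of the triangular numbers inside $\F_\Delta$. There is room for only $K=O(|\F_\Delta|/N)$ such stretches, and we deduce that $\ell(m)=O(K^2)$.

The upper bounds, in Section~\ref{sec:upper}, come from two random constructions.

\section{Framework and preliminary lemmas}\label{sec:frame}

We use the finite model of~\cite{Girao}. Let $\chi$ be an edge colouring of the complete graph on a finite set $V+o$, where $o\notin V$ is a special vertex, and call one colour \emph{blank}. For $S\subseteq V$, let $\C(S)$ consist of the blank colour and all colours of edges inside $S+o$. Put
\[
f(S)=|\C(S)|-1,\qquad \F=\{f(S):S\subseteq V\},\qquad X=|\F|,\qquad M=f(V).
\]
Then $\psi(m)$ is the minimum of $X$ over all such colourings with $M=m-1$. Indeed, given an $m$-colouring $\Delta$, take a finite set $V$ spanning every colour. By Ramsey's theorem and the pigeonhole principle, there is an infinite monochromatic set, disjoint from $V$, to which each vertex of $V$ sends a single colour. Call its colour blank and contract it to $o$; then $\F+1\subseteq\F_\Delta$. Conversely, blowing $o$ up into an infinite blank clique gives an $m$-colouring with $\F_\Delta=\F+1$. From now on $m=M+1$, and all vertex sets are subsets of $V$.

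An edge is \emph{unique in $S$} if its colour is not blank and appears on no other edge inside $S+o$. A set $S$ is \emph{clean} if every edge inside $S$ is unique in $S$. A colour is \emph{private to $u$ in $S$} if it lies in $\C(S)\setminus\C(S-u)$; note that a colour is private to at most two vertices. For $v\notin S$, the colours in $\C(S+v)\setminus\C(S)$ are \emph{new from $v$ into $S$}, and we set
\[
d_S(v)=f(S+v)-f(S),\qquad \theta_S(v)=|S|+1-d_S(v)\ge0.
\]

\begin{lemma}\label{lem:theta}
Let $v\notin S$, and let $b$ be the number of edges from $v$ to $S+o$ which are not unique in $S+v$.
\begin{enumerate}
\item Adding a vertex to $S$ raises $d_S(v)$ by at most one. Hence $\theta_S(v)$ is non-decreasing in $S$.
\item We have $b/2\le\theta_S(v)\le b$.
\item For each integer $0\le k\le\theta_S(v)$ there is $I\subseteq S$ with $|I|\le3k$ and $\theta_I(v)\ge k$.
\item If $B\subseteq S$, then $\theta_Y(v)$ takes at least $1+(\theta_S(v)-2|B|-1)/5$ values on the sets $Y$ with $B\subseteq Y\subseteq S$ and $|S\setminus Y|\le\theta_S(v)$.
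\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), each unique edge at $v$ supplies a new colour, and every other new colour occupies at least two of the $b$ remaining edges.

For (3), mark one edge of each new colour. Each of the $\theta_S(v)$ unmarked edges at $v$ is blank or has a partner of the same colour which is marked or lies inside $S+o$. Let $I$ consist of the vertices of $S$ on $k$ unmarked edges and on their partners.

For (4), suppose that $\theta_S(v)\ge2|B|+2$. At least $b-|B|-1\ge b/2$ vertices $w\in S\setminus B$ are joined to $v$ by a non-unique edge. Deleting such a $w$ destroys no new colour of $v$ and creates, say, $k_w$ of them. Each colour created is private to $w$ in $S$ and appears on one of the $b$ non-unique edges. So $\sum_w k_w\le2b$, and some $w$ has $k_w\le4$. Deleting it lowers $\theta_S(v)$ by $1+k_w\in[1,5]$. Repeat until the value is at most $2|B|+1$.
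\end{proof}

With a vertex $v\notin A$ fixed, we say that $A$ \emph{absorbs} a vertex $w\ne v$ if
\[
\chi(vw)\in\C(A+v)\cup\C(A+w).
\]
We say that $A$ absorbs a set if it absorbs each of its elements. Every set absorbs itself. Absorption is preserved when $A$ is enlarged, and if $A$ absorbs $w$ then so does some subset of $A$ of size at most two.

\begin{lemma}\label{lem:absorb}
Let $v\notin S$, and let $A,R\subseteq S$ be disjoint sets such that $A$ absorbs $R$. Then $d_{A\cup R}(v)\le d_A(v)$. Moreover, for every integer $j$ with $d_{A\cup R}(v)\le j\le d_S(v)$ there are sets $A\subseteq A'\subseteq S$ and $R'\subseteq R\setminus A'$ such that $|R'|\ge|R|-2d_A(v)-3j$ and
\[
d_{A'\cup T}(v)=j\quad\text{for all }T\subseteq R'.
\]
\end{lemma}

\begin{proof}
For $T\subseteq R$, the new colours from $v$ into $A\cup T$ are exactly the new colours into $A$ which avoid $\C(A\cup T)$. This gives the first assertion.

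Choose $Y\subseteq S$ with $|Y|\le j$ so that $v$ sends to $Y+o$ at least $j$ colours outside $\C(S)$. Then $d_{A\cup R\cup Y}(v)\ge j$. By Lemma~\ref{lem:theta}(1), we may shrink $Y$ so that equality holds. The set $A\cup Y$ absorbs $R$, and at most $d_A(v)+j$ colours are new into it. For each of these that lies in $\C(A\cup Y\cup R)$, pick an edge of that colour inside $(A\cup Y\cup R)+o$. Form $A'$ by adding the ends of these edges, other than $o$, to $A\cup Y$, and let $R'=R\setminus A'$. The first sentence of the proof, applied to $A\cup Y$, shows that these sets work.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $s>0$ and $L\in\N$, and let $\mathcal D$ be a set of integers in an interval of length $Ls$. Suppose that for each $j\in\mathcal D$ there is an $s$-separated set $A_j$ of size at least $P$ with $A_j\subseteq\F$ and $A_j+j\subseteq\F$. Then $X\ge P\sqrt{|\mathcal D|/(L+1)}$.
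\end{lemma}

\begin{proof}
Let $\mathcal D\subseteq[j_0,j_0+Ls]$ and partition $\mathbb R$ into half-open intervals $I$ of length $s$. Put $x_I=|\F\cap I|$ and $y_I=|\F\cap(I+[j_0,j_0+Ls])|$, so that $\sum x_I=X$ and $\sum y_I\le(L+1)X$. The number of pairs $(j,a)$ with $a\in A_j\cap I$ is at most $|\mathcal D|$ and at most $x_Iy_I$. By the Cauchy--Schwarz inequality,
\[
P|\mathcal D|\le\sum_I\sqrt{|\mathcal D|x_Iy_I}\le X\sqrt{|\mathcal D|(L+1)}.\qedhere
\]
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

The two steps of the outline are the following propositions.

\begin{proposition}\label{prop:clique}
There is $c_1>0$ such that, if $m$ is sufficiently large, then $X\ge c_1m^{3/4}$ or there is a clean set of size at least $c_1\sqrt m$.
\end{proposition}

\begin{proposition}\label{prop:structure}
There is $\eps_0>0$ such that, if there is a clean set of size $N$ and $X\le\eps_0N^{3/2}$, then $\ell(m)=O((X/N)^2)$.
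\end{proposition}

\begin{proof}[Deducing the lower bound in Theorem~\ref{thm:main}]
We may assume that $m$ is large. Since $\ell=O(\sqrt m)$, we are done if $X=\Omega(m^{3/4})$. Otherwise the propositions apply with $N=\lceil c_1\sqrt m\rceil$ and give $X=\Omega(N\sqrt\ell)$.
\end{proof}

\subsection{Finding a large rainbow clique}

We begin with sets that are already close to being clean. Write $\Theta(S)=\max_{u\in S}\theta_{S-u}(u)$.

\begin{lemma}\label{lem:near}
Let $U$ be a set of sufficiently large size $N$ with $\Theta(U)\le N/1000$. Then $X=\Omega(N^{3/2})$, or $U$ has a clean subset of size at least $N/100$.
\end{lemma}

\begin{proof}
Let $\eta=1/1000$. Start with $S=U$ and the power of two $D$ such that $D<\eta N\le2D$. While $D>16$ and we can achieve $\Theta(S)\le D$ by deleting at most $\eta N/D+20D$ vertices from $S$, we do so and halve $D$. At the end, $|S|\ge9N/10$ and $\Theta(S)\le2D$.

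Let $\Gamma$ be the graph on $S$ formed by the edges that are not unique in $S$; adjacency will refer to $\Gamma$. By Lemma~\ref{lem:theta}(2), $\Gamma$ has maximum degree at most $4D$, and $\theta_Y(w)\le j+1$ whenever $w\in S\setminus Y$ has $j$ neighbours in $Y\subseteq S$. If $D=16$, then $\Gamma$ has an independent set of size at least $N/100$, and this set is clean. So assume $D\ge32$ and put $k=\lfloor\eta N/D\rfloor\ge1$. Then
\begin{equation}\label{eq:robust}
\Theta(S')>D\quad\text{whenever }S'\subseteq S\text{ and }|S\setminus S'|\le k+20D.
\end{equation}

Pick $u\in S$ and delete $u$ and its neighbours to obtain $S_1$. By~\eqref{eq:robust}, some $v\in S_1$ has $\theta_{S_1-v}(v)>D$. For $Y\subseteq S_1-v$ we have $\theta_Y(u)\in\{0,1\}$ and
\[
g(Y):=f(Y+u)-f(Y+v)=\theta_Y(v)-\theta_Y(u)\in[-1,2D].
\]
Let $\mathcal D$ be the set of values of $g$ on those $Y$ with $|S\setminus Y|\le6D+2$. By Lemma~\ref{lem:theta}(4), $|\mathcal D|\ge D/10$. Fix $j\in\mathcal D$ and a corresponding $Y$. By Lemma~\ref{lem:theta}(1) and (3), there is $I\subseteq Y$ with $|I|\le6D+3$ such that $g$ equals $j$ on all sets between $I$ and $Y$.

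We now build many such sets with well-separated values. Using~\eqref{eq:robust} and Lemma~\ref{lem:theta}(3), choose in turn distinct $v_1,\dots,v_k\in Y\setminus I$ and sets $I_i\subseteq Y\setminus\{v_1,\dots,v_i\}$ with $|I_i|\le3D$ and $\theta_{I_i}(v_i)\ge D$. Let $B$ be the union of $\{v,v_1,\dots,v_k\}$, $I$ and all the $I_i$, so that $|B|\le11\eta N$. At most $16|B|$ vertices have more than $D/4$ neighbours in $B$. We may therefore greedily choose distinct, pairwise non-adjacent $u_1,\dots,u_k\in Y\setminus B$, each with at most $D/4$ neighbours in $B$. At least $N/2$ vertices of $Y\setminus B$ are neither equal nor adjacent to any $u_i$. Order them, and let $R_t$ consist of the first $t$. For $N/4\le t\le N/2$ and $0\le i\le k$, put
\[
S_{t,i}=(B\setminus\{v_1,\dots,v_i\})\cup\{u_1,\dots,u_i\}\cup R_t.
\]
The set $Z=S_{t,i}\cap S_{t,i-1}$ contains $I_i$ and at most $D/4$ neighbours of $u_i$. Hence
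\[
f(S_{t,i})-f(S_{t,i-1})=\theta_Z(v_i)-\theta_Z(u_i)\in[D/2,2D].
\]
Also $f(S_{t+1,0})-f(S_{t,0})\ge t-2D\ge(2k+1)D$. Thus the values $f(S_{t,i})$ form a $(D/2)$-separated set of size $\Omega(N^2/D)$. Since $I\subseteq S_{t,i}-v\subseteq Y$, each $f(S_{t,i})+j$ lies in $\F$ as well. Lemma~\ref{lem:diff} with $s=D/2$ and $L=5$ gives $X=\Omega(N^2/\sqrt D)=\Omega(N^{3/2})$.
\end{proof}

The next lemma deals with the difficulty mentioned in the outline. Roughly, if $v$ cannot add too many colours to any large set, then it adds very few colours to some fairly large set.

\begin{lemma}\label{lem:step}
Let $v\notin W$ and $Z\subseteq W$, and let $H\ge g\ge1$ be integers. Let $\mathcal T$ be a non-empty finite multiset of non-empty subsets of $W\setminus Z$, each of size at most $4$. Suppose that $d_S(v)\le H$ for every $S$ with $Z\subseteq S\subseteq W$ which contains at least a quarter of the members of $\mathcal T$. Then some $Z'$ with $Z\subseteq Z'\subseteq W$ and $d_{Z'}(v)\le d_Z(v)+2g$ meets at least $10^{-7}(g/H)^2|\mathcal T|$ members of $\mathcal T$.
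\end{lemma}

\begin{proof}
Suppose not. Let $\mu$ be the probability measure on $W$ which weights each vertex by the number of members containing it. The proportion of members met by a set $Y$ lies between $\mu(Y)/4$ and $4\mu(Y)$.

If $Y\subseteq W$ and $|Y|\le2g$, then by Lemma~\ref{lem:absorb} the set $Z'$ of vertices of $W$ absorbed by $Z\cup Y$ satisfies $d_{Z'}(v)\le d_Z(v)+2g$. So $\mu(Z')<4\cdot10^{-7}(g/H)^2$. A set of size at most $66H$ splits into at most $67H/g$ parts of size at most $g$, and absorbing a vertex requires at most two parts. Therefore
\begin{equation}\label{eq:small}
Z\cup Y\text{ absorbs a set of measure less than }1/100\text{ whenever }Y\subseteq W\text{ and }|Y|\le66H.
\end{equation}
In particular, each vertex has measure less than $1/100$.

Starting from $L=W$, repeatedly delete a vertex $w\in L\setminus Z$ with $\chi(vw)\notin\C(L)$, until $E=W\setminus L$ has measure at least $1/10$. The process cannot get stuck earlier, for then $d_L(v)\le d_Z(v)$ and we could take $Z'=L$. At the end, $0.1\le\mu(E)\le0.11$, and $\chi(vw)\notin\C(L)$ for all $w\in E$.

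Choose $y_1,\dots,y_{2H}$ independently from $\mu$ conditioned on $E$, and let $Y$ be the set they form. Let $Y_i=\{y_j:j\ne i\}$, and let $N_i$ be the set of $z\in W$ such that $(Z\cup Y_i)+z$ absorbs $y_i$. Call $i$ \emph{good} if $\mu(N_i)<1/(32H)$. Choose $64H$ further vertices independently from $\mu$. By~\eqref{eq:small}, these vertices together with $Z\cup Y_i$ absorb $y_i$ with probability at most $1/10$. Conditional on $i$ not being good, one of them lies in $N_i$ with probability more than $1/2$. Hence each $i$ is good with probability at least $4/5$, and we may fix an outcome with more than $H$ good indices.

If $i$ is good, then $N_i\ne W$, so $Z\cup Y_i$ does not absorb $y_i$. It follows that $N_i\cap Z=\emptyset$, that $\chi(vy_i)\notin\C(Y)$, and that $\chi(vy_i)\neq\chi(vy_j)$ for $j\neq i$. Put
\[
S=Y\cup\Big(L\setminus\bigcup_{i\text{ good}}N_i\Big).
\]
Then $Z\subseteq S$ and $\mu(W\setminus S)\le0.11+1/16<3/16$, so $S$ contains at least a quarter of the members of $\mathcal T$. For good $i$, the colour $\chi(vy_i)$ lies in neither $\C(L)$ nor $\C(Y)$, and every vertex of $L$ which sends it to $Y$ belongs to $N_i$. So this colour is not in $\C(S)$. Thus $d_S(v)>H$, a contradiction.
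\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Start with $W=V$. While $|W|\ge\sqrt M$, delete a vertex with fewer than $\frac1{10}M^{5/4}|W|^{-3/2}$ private colours in $W$, if there is one. In total we lose at most
\[
\tfrac1{10}M^{5/4}\sum_{i\ge\sqrt M}i^{-3/2}\le\tfrac3{10}M
\]
colours. Since $f(W)\le\binom{|W|+1}2$, we end with $N:=|W|=\lambda\sqrt M$ for some $\lambda\ge1$. Every vertex of $W$ has at least
\[
q:=\left\lceil\tfrac1{10}\lambda^{-3/2}\sqrt M\right\rceil
\]
private colours in $W$. Any proper subset of $W$ gains a colour on adding at most two suitable vertices of $W$, so $X\ge N/2$. We may thus assume that $\lambda\le M^{1/4}$, whence $q\ge M^{1/8}/10$.

Let $\eps=10^{-5}$ and $\tau=\lceil C_0\lambda\rceil$, where $C_0$ is a large constant chosen below. An \emph{absorber} of an edge $uv$ of $W$ is a set $A\subseteq W\setminus\{u,v\}$ of size at most two with $\chi(uv)\in\C(A+u)\cup\C(A+v)$. Call $uv$ \emph{common} if it has $\tau$ pairwise disjoint absorbers, where the empty set may be repeated.

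\medskip\noindent\textbf{Case 1. At most $\eps\binom N2$ edges of $W$ are common.}

If $uv$ is not common, then some set of fewer than $2\tau$ vertices meets all of its absorbers, and $uv$ is unique in any subset of $W$ that contains $u,v$ and avoids these vertices. A uniformly random subset of $W$ of size $n_1=\lfloor\eps N/\tau\rfloor=\Omega(\sqrt M)$ therefore has, in expectation, at most $3\eps\binom{n_1}2$ non-unique edges. Fix such a subset, and discard the vertices lying on more than $6\eps n_1$ of these edges. The remaining set $U$ has $|U|\ge n_1/2$ and $\Theta(U)\le6\eps n_1+1\le|U|/1000$. Lemma~\ref{lem:near} finishes this case.

\medskip\noindent\textbf{Case 2. More than $\eps\binom N2$ edges of $W$ are common.}

Fix $v\in W$ and a set $U\subseteq W-v$ of size at least $\eps N/2$ such that $vu$ is common for all $u\in U$. Write $\phi(S)=d_S(v)$ for $S\subseteq W-v$. For each $u\in U$, fix $\tau$ disjoint absorbers of $vu$. Fix also $q-2$ vertices of $W\setminus\{u,v\}$, the \emph{leaves} of $u$, which are joined to $u$ by distinct private colours of $u$. A \emph{configuration} of $u$ consists of $u$, one of its leaves and one of these absorbers. Each configuration has at most four vertices. Let $\nu(S)$ be the proportion of all $|U|(q-2)\tau$ configurations that lie in $S$.

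Choose $S^*\subseteq W-v$ to maximise $\phi(S^*)\nu(S^*)^{100}$, and put $q^*=\phi(S^*)$ and $\delta=\nu(S^*)$. Since $\phi(W-v)\ge q$, $\nu(W-v)=1$ and $q^*\le N$, we have
\begin{equation}\label{eq:max}
q^*\ge q,\qquad \delta\ge(q/N)^{1/100}\ge\tfrac12\lambda^{-1/40},\qquad \phi(S)\le(\delta/\nu(S))^{100}q^*\ \text{ if }\nu(S)>0.
\end{equation}

\begin{claim}\label{cl:low}
For some absolute constant $0<c_0\le 1$, there is $S_0\subseteq S^*$ with $\nu(S_0)\ge c_0\delta$ and $\phi(S_0)\le q^*/2$.
\end{claim}

\begin{proof}
For $i=0,\dots,4$ we find $Z_i\subseteq S^*$ with $\phi(Z_i)\le1+iq^*/10$ such that a proportion at least $a_i\delta$ of all configurations lie in $S^*$ and have at most $4-i$ vertices outside $Z_i$. Here the $a_i\in(0,1]$ are absolute constants, and $S_0=Z_4$ will be as required.

Take $Z_0=\emptyset$ and $a_0=1$. Given $Z_i$, if at least half of these configurations lie inside $Z_i$, let $Z_{i+1}=Z_i$. Otherwise let $\mathcal T$ consist of their non-empty traces on $S^*\setminus Z_i$. A set $S\supseteq Z_i$ containing a quarter of $\mathcal T$ has $\nu(S)\ge a_i\delta/8$. By~\eqref{eq:max}, Lemma~\ref{lem:step} applies inside $S^*$ with $H=\lceil(8/a_i)^{100}q^*\rceil$ and $g=\lfloor q^*/20\rfloor$. As $g/H$ is bounded below by a positive constant, it provides $Z_{i+1}$.
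\end{proof}

Let $\eta>0$ be a constant that is sufficiently small in terms of $c_0$ and $\eps$, and put
\[
\beta=c_0\delta,\qquad p=\eta\delta/10,\qquad s=\lfloor p\beta(q-2)/4\rfloor.
\]
By~\eqref{eq:max}, $s=\Theta(\delta^2q)$ tends to infinity with $m$, and we can choose $C_0$ so that $p^2\beta\tau\ge10$. Call disjoint sets $A,R\subseteq S^*$ a \emph{good pair} if $A$ absorbs $R$ and contains at least $s$ leaves of each vertex of $R$, where $R\subseteq U$.

\begin{claim}\label{cl:pair}
Every $S\subseteq S^*$ with $\nu(S)\ge\beta$ contains a good pair $(A,R)$ with $|A|\le2pN$ and $|R|\ge\beta\eps N/8$.
\end{claim}

\begin{proof}
At least $\beta|U|/2$ vertices $u\in U$ have a proportion at least $\beta/2$ of their configurations in $S$. For each of them, $S$ contains $u$, at least $\beta(q-2)/2$ leaves of $u$, and at least $\beta\tau/2$ of its absorbers. Put each vertex of $S$ into $A$ independently with probability $p$. By Chebyshev's inequality, the probability that such a $u$ lies in $A$, is not absorbed by $A$, or has fewer than $s$ leaves in $A$ is at most $p+e^{-p^2\beta\tau/2}+O(1/s)\le1/10$. By Markov's inequality, with positive probability $|A|\le2pN$ and at most half of these vertices fail. Let $R$ consist of the others.
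\end{proof}

\begin{claim}\label{cl:final}
There is a good pair $(A,R)$ with $|R|=\Omega(\delta N)$, $\phi(A\cup R)+s\le q^*$ and $\phi(A)+s\le|R|/10$.
\end{claim}

\begin{proof}
Suppose first that $q^*\ge\eta\delta N$, and apply Claim~\ref{cl:pair} to $S^*$. Since $\phi(A\cup R)\le\phi(A)\le2pN+1$ and $s\le pN$, both left-hand sides are at most $4pN$. This is at most $q^*$, and is at most $|R|/10$ by the choice of $\eta$.

Suppose next that $q^*<\eta\delta N$. Apply Claim~\ref{cl:pair} to $S_0$, obtaining $(A_0,R_0)$. Let $R$ consist of the $\lfloor|R_0|/8\rfloor$ vertices of $R_0$ that lie in the fewest configurations inside $S_0$, and let $A=S_0\setminus R$. As $A\supseteq A_0$, this is a good pair, and $\phi(A\cup R)+s\le q^*/2+s\le q^*$. The set $R$ meets at most half of the configurations inside $S_0$, so $\nu(A)\ge c_0\delta/2$. By~\eqref{eq:max},
\[
\phi(A)+s\le\big((2/c_0)^{100}+1\big)\eta\delta N\le|R|/10,
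\]
again by the choice of $\eta$.
\end{proof}

Take this pair, and let $j$ be one of the $s$ integers with $\phi(A\cup R)<j\le\phi(A\cup R)+s$. Lemma~\ref{lem:absorb}, applied inside $S^*$, gives $A'\supseteq A$ and $R'\subseteq R\setminus A'$ with $|R'|\ge|R|/2$ such that $\phi(A'\cup T)=j$ for all $T\subseteq R'$. Add the vertices of $R'$ to $A'$ one at a time. Each brings at least $s$ of its private colours, so we obtain an $s$-separated set of at least $|R|/2$ values $a$ with $a,a+j\in\F$. By Lemma~\ref{lem:diff},
\[
X=\Omega(\delta N\sqrt s)=\Omega(\delta^2N\sqrt q)=\Omega(\lambda^{1/4-1/20}M^{3/4})=\Omega(m^{3/4}).\qedhere
\]
\end{proof}

\subsection{Colourings containing a large rainbow clique}\label{sec:structure}

Throughout this subsection, $Q$ is a clean set of size $N$ and $X\le\eps_0N^{3/2}$. The subsets of $Q$ show that $X\ge N$, so $K:=\lceil5000X/N\rceil=O(X/N)$. Implied constants will not depend on $\eps_0$. By taking $\eps_0$ small, we may thus assume that $N$ is large and that every $O(K^2)$ term is smaller than any required constant multiple of $N$.

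Call an integer $x$ \emph{persistent} if $|x|\le N/8000$ and $\binom t2+x\in\F$ for at least $N/2000$ integers $t\ge0$. The numbers $\binom t2+x$ with $t>N/4000$ and $|x|\le N/8000$ are all distinct, and each persistent $x$ accounts for at least $N/5000$ of them. Hence
\begin{equation}\label{eq:pers}
\text{at most $K$ integers are persistent.}
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $J$ and $R$ be disjoint, with $|R|\ge N/500$. Suppose that $r$ disjoint non-empty blocks are given in $R$, and let $\pi(T)$ be the number of blocks met by $T$. If there are integers $a\ge0$ and $b$ such that $f(J\cup T)=\binom{|T|+a}2+b+\pi(T)$ for all $T\subseteq R$, then $r\le K$ or $r>|R|/4$.
\end{lemma}

\begin{proof}
Suppose that $r\le|R|/4$. For $r/2\le j\le r$, deleting the $r-j$ smallest blocks leaves at least $|R|/2$ vertices. So for each $t\in[|R|/4,|R|/2]$ there is $T$ with $|T|=t$ and $\pi(T)=j$. Different pairs $(t,j)$ give different values of $f$. Thus $X\ge r|R|/10$, and $r\le K$.
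\end{proof}

The special vertex may or may not behave like a member of the clique. Set $\sigma=1$ if there is a set $Q_1$ of size at least $N/8$ such that all edges inside $Q_1+o$ have distinct non-blank colours, and set $\sigma=0$ otherwise. Define the \emph{excess} of a set by
\[
\xi(S)=f(S)-\binom{|S|+\sigma}2.
\]
Then $|\xi(S)|\le\binom{|S|+1}2$. The increment $\xi(S+w)-\xi(S)=1-\sigma-\theta_S(w)$ is non-increasing in $S$. For disjoint $J$ and $T$, we have
\begin{equation}\label{eq:sub}
f(J\cup T)-f(J)\le\sum_{w\in T}d_J(w)+\binom{|T|}2,
\end{equation}
or equivalently $\xi(J\cup T)-\xi(J)\le\sum_{w\in T}(\xi(J+w)-\xi(J))$. Equality holds if and only if every edge inside $T$ is unique in $J\cup T$ and no colour is new into $J$ from two vertices of $T$. So if equality fails, it fails for some subset of $T$ of size at most four.

Call $B\subseteq S$ a \emph{kernel} of $S$ if $\xi$ is constant on the sets between $B$ and $S$. In this case~\eqref{eq:sub} is an equality for $J=B$ and $T=S\setminus B$. Consequently $S\setminus B$ is clean, and every colour in $\C(S)\setminus\C(B)$ has a \emph{support} of one or two vertices in $S\setminus B$: a set between $B$ and $S$ spans that colour exactly when it contains the support.

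Given a clean set $R$, group its vertices into \emph{classes} by the colour they send to $o$, ignoring the blank colour. If $\sigma=0$ and $|R|\ge N/2$, then there are at most $K$ classes. Otherwise Lemma~\ref{lem:blocks} would give more than $N/8$ classes, and a transversal would show that $\sigma=1$. In particular, if $\sigma=0$ then a transversal of the classes of $Q$ is a kernel of $Q$ of size at most $K$. If $\sigma=1$, then $\emptyset$ is a kernel of $Q_1$.

Now let $W$ be a largest set having a kernel of size at most $6K$. We have just seen that $|W|\ge N/8$, and that $|W|\ge N$ if $\sigma=0$.

\begin{lemma}\label{lem:boot}
Suppose that $|S|\ge|W|$ and that $S$ has a kernel $B$ of size at most $70K$. Let $R=S\setminus B$. Let $B_0$ be empty if $\sigma=1$, and a transversal of the classes of $R$ if $\sigma=0$. Then $\xi(J+w)=\xi(J)$ whenever $B_0\subseteq J\subseteq S$ and $w\in R\setminus J$. Moreover, $S$ has a kernel of size at most $6K$.
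\end{lemma}

\begin{proof}
For such $J$ and $w$, the choice of $B_0$ and the definition of a kernel give
\[
1-\sigma\le\theta_{B_0}(w)\le\theta_J(w)\le\theta_{S-w}(w)=1-\sigma.
\]
This proves the first assertion. As $|B_0|\le K$, it follows that every value of $\xi$ between $B_0$ and $S$ is $O(K^2)$ and is persistent. By~\eqref{eq:pers}, there are at most $K$ such values.

Start with $J=B_0$, and add single vertices of $S$ which increase $\xi(J)$ for as long as possible. This takes fewer than $K$ steps, and from then on every increment is non-positive. Next add sets of at most four vertices of $S$ which decrease $\xi(J)$ for as long as possible. This also takes fewer than $K$ steps. At the end, $|J|\le6K$, every increment at $J$ is zero, and~\eqref{eq:sub} is an equality for all $T\subseteq S\setminus J$ of size at most four. It is therefore an equality for all $T\subseteq S\setminus J$, so $J$ is a kernel.
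\end{proof}

Fix a kernel $B$ of $W$ with $|B|\le6K$. We next show that a vertex outside $W$ adds either very few colours or almost as many as possible.

\begin{lemma}\label{lem:dich}
Let $v\notin W$ and $B\subseteq S\subseteq W$, with $|S|\ge|W|/4$. If $\theta_S(v)\ge20K$, then $d_S(v)<70K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:theta}(3), there is $A$ with $B\subseteq A\subseteq S$, $|A|\le66K$ and $\theta_A(v)\ge20K$. By Lemma~\ref{lem:theta}(4), $\theta_J(v)$ takes more than $K$ values on the sets $B\subseteq J\subseteq A$. Note that $|S\setminus A|\ge N/35$.

We claim that some $A_1$ with $A\subseteq A_1\subseteq S$ and $|A_1|\le67K$ absorbs a set $R_1\subseteq S\setminus A_1$ of size at least $N/300$. This is clear if $A$ absorbs at least half of $S\setminus A$. Otherwise consider the at least $N/70$ vertices $w\in S$ which are not absorbed by $A$. If $\chi(vw)\in\C(S)$, then the support of this colour contains a vertex $y(w)\notin A+w$. The graph with edges $wy(w)$ is $3$-colourable, since none of its subgraphs has more edges than vertices. So we can keep a third of the unabsorbed vertices in such a way that $w$ and $y(w)$ are never both kept. Discard also the $O(K)$ vertices in the supports of colours sent from $v$ to $A+o$. This leaves a set $R$ with $|R|\ge N/250$.

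The colours sent from $v$ to $R$ lie in neither $\C(A\cup R)$ nor $\C(A+v)$. Divide $R$ into $r$ blocks according to these colours. For $B\subseteq J\subseteq A$ and $T\subseteq R$, we then have
\[
d_{J\cup T}(v)=d_J(v)+\pi(T).
\]
If $r>|R|/4$, let $T$ range over the subsets of a transversal of the blocks. Then $\theta_{J\cup T}(v)=\theta_J(v)$, so the sets $(J\cup T)+v$ show that $\xi(B)+1-\sigma-\theta_J(v)$ is persistent for every $J$. This contradicts~\eqref{eq:pers}. Hence $r\le K$, by Lemma~\ref{lem:blocks} applied to $A+v$ and $R$. Adding a transversal of the blocks to $A$ gives a set $A_1$ which absorbs $R_1=R\setminus A_1$, as claimed.

Now $d_{A_1\cup R_1}(v)\le d_{A_1}(v)\le68K$. Suppose that $d_S(v)\ge70K$. For each integer $j\in[68K,70K]$, Lemma~\ref{lem:absorb} gives disjoint sets $A',R'\subseteq S$, with $A'\supseteq B$ and $|R'|\ge N/300-O(K)$, such that
\[
f((A'\cup T)+v)=\binom{|A'|+|T|+\sigma}2+\xi(B)+j\quad\text{for all }T\subseteq R'.
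\]
So $\xi(B)+j$ is persistent for each such $j$, which again contradicts~\eqref{eq:pers}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Let $v\notin W$. If $\theta_W(v)<20K$, then by Lemma~\ref{lem:theta}(3) some $I\subseteq W$ with $|I|\le60K$ has $\theta_I(v)=\theta_W(v)$. Then $(B\cup I)+v$ is a kernel of $W+v$, and Lemma~\ref{lem:boot} contradicts the maximality of $W$. So there is $I_v\subseteq W$ with $|I_v|\le60K$ and $\theta_{I_v}(v)\ge20K$.

Construct subsets $\emptyset=Z_0\subset Z_1\subset\dots\subset Z_h$ of $V\setminus W$ as follows. At step $i$, take an edge whose colour is missing from $\C(W\cup Z_{i-1})$, and add to $Z_{i-1}$ those of its ends that lie in $V\setminus W$. Stop when $h=K$ or no colour is missing. Let $B'$ consist of $B$, the ends in $W$ of the chosen edges, and the sets $I_v$ for $v\in Z_h$. Then $|B'|=O(K^2)$.

Suppose that $B'\subseteq S\subseteq W$ and $|S|\ge|W|/4$. By Lemma~\ref{lem:dich} and~\eqref{eq:sub},
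\begin{equation}\label{eq:chain}
\binom{|S|+\sigma}2+\xi(B)=f(S)<f(S\cup Z_1)<\dots<f(S\cup Z_h)\le f(S)+O(K^2).
\end{equation}
These ranges are disjoint for different values of $|S|$, so $X\ge(h+1)\cdot3|W|/4$. As $|W|\ge N/8$, this forces $h<K$. Hence $W\cup Z_h$ spans every colour, and taking $S=W$ in~\eqref{eq:chain} yields
\begin{equation}\label{eq:M}
M=\binom{|W|+\sigma}2+O(K^2).
\end{equation}
Thus $\ell(m)=O(K^2)$, as required.
\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $m$ be large and not of the excluded forms, and suppose that $X\le\frac85\sqrt{2m}$. We shall show that $m=\binom n2+3$ for some $n$, and that $X\ge\lceil3n/2\rceil$. Since then $n\ge\sqrt{2m}$, this proves both lower bounds.

By Proposition~\ref{prop:clique}, the results of Section~\ref{sec:structure} apply with $N=\lceil c_1\sqrt m\rceil$ and $K=O(1)$. We keep the notation of that section. By~\eqref{eq:M}, $n:=|W|+\sigma=\sqrt{2m}+O(1)$. The sets between $B$ and $W$ give $n-O(1)$ values of $f$. If $h\ge1$, then~\eqref{eq:chain} gives $3n/4-O(1)$ further values, which is too many. So $f(W)=M$.

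Let $R=W\setminus B$, and let $B_0$ be as in Lemma~\ref{lem:boot}. By that lemma, each value $x$ of $\xi$ between $B_0$ and $W$ is bounded and satisfies $\binom t2+x\in\F$ for $n-O(1)$ values of $t$. There is room for only one such value, which must be $\xi(B_0)=|B_0|=:r$. Thus $m=\binom n2+1+r$, so $r\ge2$ and $\sigma=0$.

If the smallest class of $R$ has size $n_0$, then the subsets of $R$ avoiding it show that $\binom t2+r-1\in\F$ for $r\le t\le|R|-n_0$. Hence $X\ge2n-n_0-O(1)$, which forces $n_0>n/3$ and $r=2$.

Every $w\in R$ now has $\chi(ow)\in\C(W-w)$ and $\theta_{W-w}(w)=1$, so all edges from $w$ to $W-w$ are unique in $W$. If some $u\in B$ sent a third non-blank colour to $o$, we would therefore have $\xi(B_0+u)=3$, which is impossible. So $o$ sends exactly two non-blank colours to $W$. As $f(W)=\binom n2+2$, the set $W$ is clean. One of its two classes has at most $\lfloor n/2\rfloor$ vertices, so $\F$ contains the $\lceil3n/2\rceil$ distinct elements of
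\[
\{0\}\cup\left\{\tbinom t2+1:1\le t\le\lceil n/2\rceil\right\}\cup\left\{\tbinom t2+2:2\le t\le n\right\}.
\]

Finally, these are the only values when $V$ is a clean set of size $n$ split into two classes as equally as possible. This is the colouring from~\cite{Girao}, and it shows that $\psi(\binom n2+3)\le\lceil3n/2\rceil$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

We write $M$ as a sum or difference of two triangular numbers plus a small remainder $r$, as in the argument of Bambah and Chowla~\cite{BC} for sums of two squares. The remaining $r$ colours are spread at random, so that large sets miss very few of them. Ran{\dj}elovi\'c~\cite{Ran} used a random colouring of this kind, together with a rainbow complete bipartite graph, to avoid a single prescribed value. Here we must also count the values taken by the sets which miss some of these colours. In both constructions, all edges at $o$ are blank.

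\begin{lemma}\label{lem:plus}
Let $m-1=\binom n2+k$, where $n\ge2$ and $0\le k<n$. Then $\psi(m)=O(n\sqrt{k+1}\log(k+2))$. If $k$ is triangular, then $\psi(m)=O(n\sqrt{k+1})$.
\end{lemma}

\begin{proof}
Write $k=\binom a2+r$ with $0\le r<a\le n$, so that $a=O(\sqrt{k+1})$. Let $V$ be the disjoint union of sets $Q$ and $Z$ of sizes $n$ and $a$, and give every edge inside $Q$ or $Z$ its own non-blank colour. If $r=0$, make the edges between $Q$ and $Z$ blank; then $X\le(n+1)(a+1)$.

Otherwise, colour these edges independently and uniformly with $r$ further colours. The probability that one of them is unused is at most $re^{-an/r}\le ne^{-n}<1/2$. For $2a\le t\le n$ and $1\le j\le a$, put
\[
\kappa(t,j)=\left\lceil\frac{3r}{j}\log\frac{en}t\right\rceil.
\]
Let $T\subseteq Q$ and $J\subseteq Z$ have sizes $t$ and $j$. A given set of $\kappa(t,j)$ random colours is absent between $T$ and $J$ with probability at most $e^{-\kappa(t,j)jt/r}\le(en/t)^{-3t}$. For fixed $t$, there are at most $\binom nt2^{a+r}\le(2en/t)^t$ choices of $T$, $J$ and the colours. The probability that any of these events occurs is therefore at most $\sum_{t\ge2}(2/e^2)^t<1/2$. Fix a colouring which uses all $r$ colours and in which none of them occurs.

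For such $T$ and $J$, the value $f(T\cup J)$ is $\binom t2+\binom j2+r-i$ for some $0\le i<\kappa(t,j)$. The sets with $J=\emptyset$ give at most $n+1$ values. Those with $|T|<2a$ give $O(a^2)=O(n)$ values. Since $\sum_{t\le n}\log(en/t)\le2n$, we obtain
\[
X\le O(n)+\sum_{t,j}\kappa(t,j)=O(na\log(2a)).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:minus}
Let $m-1=\binom n2-k$, where $1\le k<n$. Then $\psi(m)=O(n\sqrt k\log^2(2k))$. If $k$ is triangular, then $\psi(m)=O(n\sqrt k)$.
\end{lemma}

\begin{proof}
Write $k=\binom a2-r$ with $0\le r<a-1$ and $a\le n$, so that $a=O(\sqrt k)$. Take $|V|=n$ and $Z\subseteq V$ with $|Z|=a$. Give every edge of $V$ not inside $Z$ its own non-blank colour. Colour the edges inside $Z$ with exactly $r$ further colours, or make them blank if $r=0$. Then
\[
f(S)=\binom{|S|}2-g(S\cap Z),\qquad\text{where }g(J)=\binom{|J|}2-f(J).
\]
If $r=0$, then $g$ takes at most $a+1$ values. It remains to arrange, for $r\ge1$, that $g$ takes $O(a\log^2a)$ values. We may assume that $a$ is large.

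Colour the edges inside $Z$ independently and uniformly. All $r$ colours are used with probability $1-o(1)$. For $j\ge j_0:=10\sqrt{a\log a}$, let $\kappa_j=\lceil20a(\log a)/j\rceil$. The probability that some $j$-subset of $Z$ misses $\kappa_j$ of the colours is at most
\[
a^{j+\kappa_j}\exp\left(-\frac{\kappa_jj^2}{4a}\right)\le a^{-j}.
\]
So we may assume that this happens for no $j\ge j_0$. On sets of size less than $j_0$, the function $g$ has values in $[0,j_0^2]$. Altogether it takes at most $1+j_0^2+\sum_{j_0\le j\le a}\kappa_j=O(a\log^2a)$ values.
\end{proof}

\begin{proof}[Deducing the upper bounds in Theorem~\ref{thm:main}]
Let $\binom n2$ be a triangular number nearest to $m-1$, and apply Lemma~\ref{lem:plus} or Lemma~\ref{lem:minus} with $k=\ell-1$. For the bound $O(m^{3/4}\log m)$, apply Lemma~\ref{lem:plus} with the largest $n$ such that $\binom n2\le m-1$.
\end{proof}

\section{Concluding remarks}

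We have not determined the exact order of magnitude of $\psi(m)$ when $\ell(m)-1$ is far from a triangular number. The logarithm in Lemma~\ref{lem:plus} has a simple source. A set of $j$ vertices of $Z$, together with a constant proportion of $Q$, can avoid about $r/j$ of the random colours, and these quantities sum to about $r\log r$. We expect that some such loss is unavoidable, but we have no proof.

\begin{conjecture}
The ratio $\psi(m)/\sqrt{m\,\ell(m)}$ is unbounded.
\end{conjecture}

Our constructions rely on repeating non-blank colours. They therefore say nothing about a second question of Narayanan~\cite{Nar}: whether for every $m$ there is a graph with $m$ edges whose induced subgraphs have only $o(m)$ different sizes.

\end{document}
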